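# Adelic openness with a single commutator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hui and Larsen conjectured that the products of two lifted commutators in an adelic Galois image contain a special adelic subgroup, and they proved this in type A. We show that one commutator suffices. This holds in type A, for abelian varieties, for hyper-Kähler varieties, and whenever their conjecture is true. We also prove a version for arbitrary smooth projective varieties. The proof rests on two theorems about $p$-adic groups. The commutator map of every semisimple $p$-adic group is open at the identity. For large $p$, every element of a hyperspecial subgroup of a simply connected group is a commutator.

## 1. Introduction

### Setting and previous results

We write $(x,y)=xyx^{-1}y^{-1}$ for group commutators and $[\ ,\ ]$ for Lie brackets.

Let $X$ be a smooth projective variety over a number field $K$. Let $\Gamma_\ell$ be the Galois image on $H^i(\bar X,\mathbb Q_\ell)$, let $G_\ell$ be its Zariski closure, and let $\Gamma\subset\prod_\ell\Gamma_\ell$ be the adelic image. As in [HL1], we take $K$ large enough that every $G_\ell$ is connected. We do not assume that $G_\ell$ is reductive.

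Let $G_\ell^{\rm ss}$ be the quotient of $G_\ell$ by its radical and $G_\ell^{\rm sc}$ its universal cover. Let $\Gamma_\ell^{\rm sc}\subset G_\ell^{\rm sc}(\mathbb Q_\ell)$ be the preimage of the image of $\Gamma_\ell$ in $G_\ell^{\rm ss}(\mathbb Q_\ell)$. It is compact, and it is open by Chevalley's theorem. The commutator map lifts to $\kappa_\ell:G_\ell\times G_\ell\to G_\ell^{\rm sc}$. Put
$$\mathcal C=\kappa(\Gamma,\Gamma)\subset\prod_\ell\Gamma_\ell^{\rm sc}.$$

A compact subgroup of $\prod_\ell G_\ell^{\rm sc}(\mathbb Q_\ell)$ is *special adelic* if it is commensurable with a product of maximal compact subgroups, almost all hyperspecial. Hui and Larsen [HL1, Conjecture 1.3] conjectured:

1. $\mathcal C^k$ is a special adelic subgroup for some $k$.
2. $\mathcal C^k$ contains a special adelic subgroup for every $k\ge2$.

Their main theorem [HL1, Theorem 4.1] proves this when the $G_\ell$ are reductive of type A. They deduce it from the following statement, which Larsen conjectured in general:
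$$\Gamma_\ell^{\rm sc}\text{ is hyperspecial for all large }\ell.\tag{L}$$
Statement (L) is now known in type A [HL2], for abelian varieties [Wi, HL3], and for hyper-Kähler varieties ([HL3] in degree two, [TZ] for total cohomology). For general $X$, the group $\Gamma_\ell^{\rm sc}$ is hyperspecial for a set of primes of density one [La]. Combined with [HL1], the known cases of (L) give (2) with two factors. The analogue in positive characteristic [BGP] also uses two factors.

The second factor enters the argument twice. At small primes, it turns an open set of commutators into a neighbourhood of $1$. At large primes, it is needed because hyperspecial subgroups were only known to consist of products of two commutators.

Even for $\mathrm{SL}_n(\mathbb Z_p)$, the assertion that every element is a commutator is a conjecture of Shalev [Sh]. Avni, Gelander, Kassabov and Shalev [AGKS] proved it for elements that are nonscalar modulo $p$ when $p>n+1$, and for elements congruent to a scalar of order $n$. Stasinski [St] treated $n=2$. See [RS] for a recent account.

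### New results

Let $A_\ell$ be the product of the simple factors of type A of $G_\ell^{\rm sc}$.

**Theorem A.** *For every $X$ and $i$ there are open subgroups $U_\ell\subset\Gamma_\ell^{\rm sc}$ with*
$$\prod_\ell U_\ell\subset\mathcal C,$$
*such that for all large $\ell$:*

* *(i) $U_\ell=\Gamma_\ell^{\rm sc}$ if $\Gamma_\ell^{\rm sc}$ is hyperspecial;*
* *(ii) $U_\ell$ contains a hyperspecial subgroup of $A_\ell(\mathbb Q_\ell)$.*

**Corollary B.** *Suppose that (L) holds. This is the case if $G_\ell^{\rm sc}$ has type A for all large $\ell$, or $X$ is an abelian variety, or $X$ is hyper-Kähler. Then $\mathcal C$ itself contains a special adelic subgroup, so (2) holds for every $k\ge1$. Statement (1) also holds, and it holds with $k=2$ after a suitable finite extension of $K$.*

The range $k\ge1$ is optimal. Since (2) implies (L), the Hui–Larsen conjecture is equivalent to its one-commutator form. We do not prove (L) in general.

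The main work lies in the next two theorems.

**Theorem C.** *Let $G$ be a semisimple group over a finite extension $F$ of $\mathbb Q_p$, with $p$ arbitrary. Fix a norm on $\mathfrak g=\operatorname{Lie}G$.*

* *(a) There is a constant $c$ such that every $Z\in\mathfrak g$ equals $[X,Y]$ for some $X,Y\in\mathfrak g$ with $|X|\,|Y|\le c|Z|$.*
* *(b) For every neighbourhood $\Omega$ of $1$ in $G(F)$, the set $\{(x,y):x,y\in\Omega\}$ is a neighbourhood of $1$.*

**Theorem D.** *For every $d$ there is $p_0(d)$ with the following property. Let $O$ be the valuation ring of a nonarchimedean local field of residue characteristic $p>p_0(d)$. Let $\mathcal G$ be a simply connected semisimple group scheme over $O$ of relative dimension at most $d$. Then every element of $\mathcal G(O)$ is a commutator in $\mathcal G(O)$.*

In particular, Shalev's conjecture holds for each $n$ and all large $p$.

Theorem C is the $p$-adic analogue of a theorem of D'Andrea and Maffei on compact real groups [DM]. Surjectivity of the bracket was known for split Lie algebras [Br], and Amitsur and Rowen [AR] treated central simple algebras other than division algebras. Over general fields it fails for division algebras [Ja].

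## 2. Three lemmas

### A formal change of variables

The first lemma is the genus one case of the standard construction of symplectic expansions; compare [Ma].

**Lemma 2.1.** *Let $R$ be a commutative ring, and let $\Phi=[x,y]+(\text{terms of degree}\ge3)$ be a Lie series over $R$ in $x,y$. There are Lie series $a,b$ over $R$, with linear terms $x,y$ respectively, such that $\Phi(a,b)=[x,y]$.*

*Proof.* Start with $(a,b)=(x,y)$. Suppose the lowest term of $\Phi(a,b)-[x,y]$ has degree $n\ge3$. It can be written as $[A,y]+[x,B]$ with $A,B$ homogeneous of degree $n-1$. Replacing $(a,b)$ by $(a-A,b-B)$ removes it and creates only terms of higher degree. Iterate. ∎

We will apply this to $\Psi(x,y)=\log(e^xe^ye^{-x}e^{-y})$ and to a rescaling of $\Psi$.

### Ternary hermitian spaces

Let $E/F$ be a quadratic extension of fields of characteristic $0$, and fix $\delta\in E^\times$ with $\bar\delta=-\delta$. Let $(V,h)$ be a nondegenerate hermitian space of dimension $3$, with $h$ linear in the first variable.

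For $v\ne0$, let $vv^*$ be the operator $w\mapsto h(w,v)v$. Let $M_v$ be the $F$-space of self-adjoint operators that kill $v$. It is the space of hermitian forms on $V/Ev$, so it has dimension $4$. An operator $A$ is *regular* if $1,A,A^2$ are linearly independent.

**Lemma 2.2.**

* *(a) Every hyperplane of $M_v$ contains a regular operator. It can be chosen with distinct eigenvalues if $h(v,v)\neq0$, and nilpotent if $h(v,v)=0$.*
* *(b) Let $Z\in\mathfrak{su}(V)$ satisfy $h(Zv,v)=0$, and let $A\in M_v$ be regular with $\operatorname{tr}(ZA)=0$. Let $X$ be the traceless part of $\delta A$. Then $Z\in[X,\mathfrak{su}(V)]$.*

*Proof.* (a) Suppose $h(v,v)\ne0$. Then $M_v$ is the space of self-adjoint operators on the plane $v^\perp$. On it, $\det$ and $\operatorname{tr}^2-4\det$ are quadratic forms of ranks $4$ and $3$. Neither vanishes identically on a hyperplane, so we can choose $A$ at which both are nonzero.

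Suppose $h(v,v)=0$. Each $A\in M_v$ has image in $v^\perp$, so its eigenvalues are $0,\operatorname{tr}A,0$. The hyperplane therefore contains a plane of nilpotent operators. A nonzero nonregular one is a multiple of some $ww^*$, where $w$ is isotropic and orthogonal to $v$. This forces $w\in Ev$. So the nonregular operators in the plane lie on a line.

(b) The adjugate of $A$ is a multiple of $vv^*$, and it equals $A^2-\operatorname{tr}(A)A+c$ for a scalar $c$. Hence $\operatorname{tr}(ZA^2)=0$. Thus $Z$ is orthogonal to the centralizer $E[A]$ of $X$. The image of $\operatorname{ad}X$ is the orthogonal complement of its kernel. ∎

### Division algebras

**Lemma 2.3.** *Let $D$ be a central division algebra of degree $n\ge2$ over a finite extension $F$ of $\mathbb Q_p$. Let $Z\in D$ have reduced trace $0$. There is a subfield $B$ with $F\subsetneq B\subset D$ and $\operatorname{Trd}(ZB)=0$.*

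*Proof.* We may assume $Z\neq0$, so $Z\notin F$.

If $n=2$, take $B=F(\xi)$, where $\xi\ne0$ is a pure quaternion orthogonal to $Z$.

If $n=4$, choose a quadratic subfield $B_0$. Its centralizer is a quaternion algebra over $B_0$, whose pure quaternions form an $F$-space of dimension $6$. The condition $\operatorname{Trd}(Z\xi)=0$ cuts out a subspace of dimension at least $5$. On it, $\xi\mapsto\xi^2\in B_0/F\cong F$ is a quadratic form, so it has a nontrivial zero $\xi$. Take $B=F(\xi)$.

Assume from now on that $n\ne2,4$.

**Notation.** Let $\mathbb F_q$ be the residue field of $F$. Write $D=\bigoplus_{i=0}^{n-1}L\Pi^i$. Here $L/F$ is unramified of degree $n$, conjugation by $\Pi$ induces a generator $\sigma$ of $\operatorname{Gal}(L/F)$, and $\Pi^n$ is a uniformizer of $F$. Normalize the valuation by $\nu(\Pi)=1$. For $a\in L$,
$$\operatorname{Trd}(a\Pi^i)=\begin{cases}\operatorname{Tr}_{L/F}(a)\,\Pi^i&\text{if }n\mid i,\\0&\text{otherwise.}\end{cases}$$
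In particular, $\nu(\operatorname{Trd}w)\ge\nu(w)$ for all $w\in D$.

For a prime $r\mid n$, put
$$s=n/r,\qquad \xi=\Pi^s,\qquad f_j(Z)=\operatorname{Trd}(Z\xi^{-j})\quad(0<j<r).$$
It suffices to find $r$, $\Pi$ and a conjugate of $Z$ on which all $f_j$ vanish. This problem is unchanged if we add a scalar to $Z$ or multiply it by a nonzero scalar. We may therefore drop the trace condition and assume that
$$Z=\sum_{i\ge m}z_i\Pi^i,\qquad z_m\ne0,\qquad 0\le m<n,\qquad z_0\notin\mathbb F_q\ \text{ if }m=0.$$
The $z_i$ are Teichmüller representatives, which we identify with elements of $\mathbb F_{q^n}$.

Put $d(Z)=\min_j\bigl(\nu(f_j(Z))+js\bigr)$. Then $d(Z)\ge m$. If $d(Z)$ is finite, it is divisible by $s$ and not by $n$.

**Claim.** *Let $z_{m+e}$ be the first digit outside $\mathbb F_{q^s}$. If $d(Z)>m+2e$, then all $f_j$ vanish on some conjugate of $Z$.*

Suppose $d=d(Z)$ is finite. The minimum is attained at exactly one $j$, the one with $d\equiv js\pmod n$. Put $i=d-m-e$, so that $i>e$. Conjugate $Z$ by $1+W$, where $W=w\Pi^i$ and $w\in\mathbb F_{q^n}$. This preserves $z_m,\dots,z_{m+e}$. It changes $Z$ by $[W,Z]$ plus an element of valuation at least $m+2i>d$.

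For $0<l<r$ we have
$$f_l([W,Z])=\operatorname{Trd}\bigl(W[Z,\xi^{-l}]\bigr),\qquad [Z,\xi^{-l}]=\sum_u(z_u-\sigma^{-ls}z_u)\Pi^{u-ls}.$$
The fixed field of $\sigma^{ls}$ on $\mathbb F_{q^n}$ is $\mathbb F_{q^s}$. Hence $W[Z,\xi^{-l}]$ has leading term $wc_l\Pi^{d-ls}$, where $c_l\ne0$ does not depend on $w$.

For $l\ne j$, its reduced trace has valuation greater than $d-ls$, because $n\nmid d-ls$. For $l=j$, the trace $\mathbb F_{q^n}\to\mathbb F_q$ is surjective, so we can choose $w$ to cancel the leading term of $f_j(Z)$. Thus $d(Z)$ increases. On iterating, $i$ tends to infinity and the product of the conjugating elements converges. This proves the Claim.

It remains to arrange the hypothesis of the Claim.

**The case $m=0$.** Let $r$ be the smallest prime factor of $n$. Since $n\ne4$, either $s=1$ or $s\ge3$. If $s=1$, then $e=0$ and $d(Z)\ge1$.

If $s\ge3$, conjugation by $1+w\Pi$ adds $w(\sigma z_0-z_0)$ to $z_1$. So we can arrange $z_1\notin\mathbb F_{q^s}$. Then $e\le1$ and $d(Z)\ge s>2$.

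**The case $0<m<n$.** Put $t=\gcd(m,n)$. By Hilbert's Theorem 90, conjugation by Teichmüller units multiplies $z_m$ by an arbitrary element of the kernel of the norm $\mathbb F_{q^n}^\times\to\mathbb F_{q^t}^\times$. This kernel has more than $q^{n/2}$ elements.

Suppose some prime $r\mid n$ has $s\nmid m$. Then we can arrange $z_m\notin\mathbb F_{q^s}$, and $d(Z)>m$ holds automatically.

Otherwise $n$ is a power of a prime $r$, and $t=s$. It now suffices to arrange
$$z_m\notin\mathbb F_{q^s},\qquad \operatorname{Tr}_{\mathbb F_{q^n}/\mathbb F_q}(z_m)=0,\tag{2.1}$$
since then $e=0$ and $d(Z)>m$.

Suppose $s=1$, so that $n$ is an odd prime. Choose $z\notin\mathbb F_q$ of trace zero, and let $N$ be the norm to $\mathbb F_q$. Replacing $\Pi$ by $a\Pi$, for a Teichmüller unit $a$, multiplies $N(z_m)$ by $N(a)^{-m}$. Scaling $z$ by $\mathbb F_q^\times$ multiplies $N(z)$ by an arbitrary $n$-th power. As $\gcd(m,n)=1$, we can make $N(z_m)=N(z)$. We then conjugate so that $z_m=z$.

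Suppose $s>1$. Put $\Theta=q^{s(r-1)/2}$. Since $n\ne4$, we have $\Theta\ge q^r\ge qr$. The possible values of $z_m$ form a fibre $\Sigma$ of the norm to $\mathbb F_{q^s}$, and $|\Sigma|>\Theta^2$. Deligne's bound for Kloosterman sums [De, §§7.1–7.2] states that
$$\Bigl|\sum_{z\in\Sigma}\psi\bigl(\operatorname{Tr}_{\mathbb F_{q^n}/\mathbb F_{q^s}}z\bigr)\Bigr|\le r\Theta$$
for every nontrivial additive character $\psi$ of $\mathbb F_{q^s}$. So the number of $z\in\Sigma$ whose trace to $\mathbb F_q$ vanishes is greater than
$$\frac{\Theta^2-(q-1)r\Theta}{q}\ \ge\ \frac{r\Theta}{q}\ \ge\ r.$$
The norm is $z\mapsto z^r$ on $\mathbb F_{q^s}$, so at most $r$ elements of $\Sigma$ lie in $\mathbb F_{q^s}$. This gives (2.1). ∎

## 3. Proof of Theorem C

### Part (a)

Call a subset of $\mathfrak g$ *controlled* if its elements satisfy the conclusion of (a) with a common constant. This property is preserved by finite unions, by taking all scalar multiples, and by applying a compact set of automorphisms. By compactness of $\mathbb P(\mathfrak g)$, it suffices to find a controlled neighbourhood of each $Z\ne0$.

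We use induction on $\dim_{\mathbb Q_p}\mathfrak g$. The assertion is compatible with direct sums and restriction of scalars, so we may assume that $\mathfrak g$ is absolutely simple. Orthogonality refers to the Killing form $\langle\ ,\ \rangle$.

**Lemma 3.1.** *Let $H\ne0$ be semisimple, let $\mathfrak l$ be its centralizer, and let $\mathfrak z$ be the centre of $\mathfrak l$. Under the induction hypothesis, $\mathfrak z^\perp$ is controlled.*

*Proof.* We have $\mathfrak z^\perp=[\mathfrak l,\mathfrak l]\oplus[H,\mathfrak g]$. Write $Z=Z_1+Z_2$ accordingly. Choose $\varepsilon>0$ such that $\operatorname{ad}(H+X_1)$ has a uniformly bounded inverse on $[H,\mathfrak g]$ for all $X_1\in\mathfrak l$ with $|X_1|\le\varepsilon$.

By induction and rescaling, $Z_1=[X_1,Y_1]$ with $X_1,Y_1\in[\mathfrak l,\mathfrak l]$, $|X_1|\le\varepsilon$ and $|Y_1|\le c'|Z_1|$. Then
$$Z=\bigl[H+X_1,\ Y_1+\operatorname{ad}(H+X_1)^{-1}Z_2\bigr].\qquad∎$$

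By the classification over $p$-adic fields [Ti], one of the following holds.

1. $\mathfrak g$ has a parabolic subalgebra whose Levi factor has one-dimensional centre.
2. $\mathfrak g=\mathfrak{sl}_1(D)$ for a division algebra $D$.
3. $\mathfrak g=\mathfrak{su}(V,h)$, where $V$ has dimension $3$ over a quadratic extension $E/F$.
4. $\mathfrak g=\mathfrak{su}(V,h)$, where $V$ has dimension $n\ge4$ over $E$ and is not hyperbolic.

Indeed, the anisotropic forms are those in case 2, and isotropic inner forms fall under case 1. Outer forms of type A come from hermitian spaces over fields, and the hyperbolic ones have the Siegel parabolic. For ${}^2D_n$ with $n\ge4$, use the stabilizer of an isotropic line over $F$ or over the quaternion algebra. Triality forms and outer forms of $E_6$ are quasi-split and have a Galois-fixed simple root.

**Case 1.** Let $H$ span the centre of the Levi factor, and let $\mathfrak u=\operatorname{Lie}U$ be the nilradical. The conjugates of $Z\ne0$ span $\mathfrak g$. After conjugating $Z$, we may therefore choose $W\in\mathfrak u$ with $\langle Z,W\rangle\ne0$.

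Every $Z'$ near $Z$ is orthogonal to $H+tW$, where $t=-\langle Z',H\rangle/\langle Z',W\rangle$ is bounded. The orbit map $U\to H+\mathfrak u$ is an isomorphism of varieties. So $H+tW=\operatorname{Ad}(u)H$ with $u$ in a fixed compact set. Apply Lemma 3.1.

**Case 2.** Let $B\supsetneq F$ be a subfield of $D$, and let $H$ be a generator of $B$ of trace zero. Then $\mathfrak z=B\cap\mathfrak g$. There are finitely many conjugacy classes of subfields, and $D^\times/F^\times$ is compact. Lemmas 2.3 and 3.1 therefore show that $\mathfrak g$ is controlled.

In the unitary cases, fix $\delta\in E^\times$ with $\bar\delta=-\delta$. Put $q(v)=h(v,v)$ and $q_Z(v)=\delta h(Zv,v)$. These are hermitian forms, which we also regard as quadratic forms over $F$. A hermitian form in three variables over a $p$-adic field has a nontrivial zero.

**Case 3.** The pairs consisting of a line $Ev$ and a hyperplane of $M_v$ form a compact space, and regularity is an open condition. By Lemma 2.2(a), there is a compact set $\mathcal A$ of regular operators meeting every such hyperplane.

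Given $Z$, choose $v\neq0$ with $q_Z(v)=0$. Then choose $A\in\mathcal A\cap M_v$ in the kernel of the $F$-linear form $A\mapsto\delta\operatorname{tr}(ZA)$. Lemma 2.2(b) gives $Z\in[X,\mathfrak g]$. Here $X$ lies in a fixed compact set on which $\operatorname{ad}X$ has constant rank. So $Z=[X,Y]$ with $|Y|\le c|Z|$ for a uniform $c$.

**Case 4.** If $q(v)\ne0$, let $H_v$ be the traceless part of $\delta vv^*$. It spans the centre of its centralizer, and $Z\perp H_v$ if and only if $q_Z(v)=0$. The orbit maps of the unitary group at anisotropic lines of $\mathbb P(V)$ are submersions. Lemma 3.1 therefore gives:

$(*)$ *If $\mathcal P\subset\mathbb P(V)$ is a compact set of $q$-anisotropic lines, then the set of $Z$ such that $q_Z$ has a zero in $\mathcal P$ is controlled.*

Fix $Z\ne0$. Suppose first that $q_Z$ has a zero outside $\ker Z$. Then it has rank at least $4$ over $F$. So its quadric is irreducible, with Zariski dense smooth rational points. Since $Z$ is not scalar, $q$ is not proportional to $q_Z$. Hence there is a smooth zero $v$ of $q_Z$ with $q(v)\ne0$. By the implicit function theorem, $q_{Z'}$ has a zero near $v$ for all $Z'$ near $Z$. Apply $(*)$.

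Otherwise $q_Z$ is anisotropic on $V/\ker Z$, so $r=\operatorname{rank}Z$ is $1$ or $2$. We claim that $\ker Z$ contains a subspace $N_0$ of dimension $3-r$ on which $q$ is anisotropic.

* If $r=2$, then $\ker Z$ has dimension $n-2$. It is not totally isotropic, because $n\ge4$ and $V$ is not hyperbolic.
* If $r=1$, then $Z$ is nilpotent and $\ker Z=e^\perp$ for an isotropic vector $e$. So $\ker Z$ contains the orthogonal complement $V'$ of a hyperbolic plane. For $n=4$, the plane $V'$ is anisotropic. For $n\ge5$, the space $V'$ contains an anisotropic plane, since hermitian spaces are classified by dimension and discriminant.

Let $N$ be the sum of $N_0$ and a complement of $\ker Z$. It has dimension $3$, so every $q_{Z'}$ has a zero in $\mathbb P(N)$. The zero set of $q_Z$ in $\mathbb P(N)$ is $\mathbb P(N_0)$. By compactness, the zeros of $q_{Z'}$ in $\mathbb P(N)$ lie in any prescribed neighbourhood of $\mathbb P(N_0)$ once $Z'$ is close to $Z$. Apply $(*)$.

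This proves (a).

### Part (b)

Let $\mathrm{BCH}(x,y)=\log(e^xe^y)$. The Lie series $p^{-1}\mathrm{BCH}(px,py)$ has coefficients in $\mathbb Z_p$ [Bo, Ch. II, §8]. By composition, so does $p^{-1}\Psi(px,py)$. Since $2n-4\ge n-1$ for $n\ge3$, so does
$$\Phi=p^{-4}\Psi(p^2x,p^2y)=[x,y]+\cdots.$$
Let $a,b$ be the series given by Lemma 2.1 over $\mathbb Z_p$.

Choose a $\mathbb Z_p$-lattice $\Lambda\subset\mathfrak g$ with $[\Lambda,\Lambda]\subset\Lambda$. Take it so small that $\exp$ is defined on $\Lambda$, satisfies the Campbell–Hausdorff formula there, and maps $\Lambda$ into $\Omega$. For $X,Y\in p\Lambda$, the series $a(X,Y)$ and $b(X,Y)$ converge in $p\Lambda$, and
$$\bigl(\exp(p^2a(X,Y)),\ \exp(p^2b(X,Y))\bigr)=\exp\bigl(p^4[X,Y]\bigr).$$
By (a) and rescaling, the brackets $[X,Y]$ with $X,Y\in p\Lambda$ form a neighbourhood of $0$. ∎

## 4. Proof of Theorem D

### Reduction to residue characteristic zero

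The group scheme $\mathcal G$ is quasi-split. It is determined by its Dynkin diagram together with a diagram automorphism, and there are finitely many such data in dimension at most $d$.

Fix one, with automorphism of order $e$. The conclusion of the theorem is then a first-order sentence about $O$. Indeed, $\mathcal G(O)$ is the subgroup of a Chevalley group over $O[T]/(P)$ fixed by the diagram automorphism composed with a generator of the Galois group. One quantifies over that generator and over monic $P$ of degree $e$ with irreducible reduction.

Suppose there were counterexamples with $p\to\infty$, and form their ultraproduct. The Ax–Kochen–Ershov theorem [AK] states that henselian valued fields of residue characteristic $0$ are elementarily equivalent if their residue fields and value groups are. We would thus obtain a counterexample to the following proposition.

**Proposition 4.1.** *Let $k$ be an ultraproduct of finite fields with $\operatorname{char}k=0$, and let $O=k[[\varpi]]$. If $G$ is a quasi-split simply connected semisimple group over $k$, then every $g\in G(O)$ is a commutator.*

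Finite extensions of $k$ are cyclic, have surjective norm maps, and are again fields of the same kind. By the Lang–Weil estimate, every geometrically integral variety over $k$ has a rational point. Since $k((s))$ is a regular extension of $k$, it follows that
$$\text{a }k\text{-scheme of finite type with a }k((s))\text{-point has a }k\text{-point.}\tag{4.1}$$

We prove the proposition by induction on $\dim G$, for all $k$ at once. Taking products and restrictions of scalars, we may assume that $G$ is absolutely almost simple. In this section a bar denotes reduction modulo $\varpi$.

### Passing to a Levi subgroup

The next lemma adapts the Gauss decomposition argument of [EG] and [AGKS].

**Lemma 4.2.** *Let $MU$ and $MU^-$ be opposite proper parabolic subgroups of $G$. Under the induction hypothesis, every element of $U^-(O)M^{\rm der}(O)U(O)$ is a commutator.*

*Proof.* Write the element as $u^-mu$. The group $M^{\rm der}$ is quasi-split and simply connected, so $m=(x,y)$ with $x,y\in M^{\rm der}(O)$.

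Let $\lambda$ be a central cocharacter of $M$ with positive weights on $\operatorname{Lie}U$. For all but finitely many $t\in k^\times$, the reduction of $x_1=x\lambda(t)$ has no eigenvalue $1$ on $\operatorname{Lie}U\oplus\operatorname{Lie}U^-$. The same then holds for $x_2=yx_1^{-1}y^{-1}$, and $m=x_1x_2$.

The map $w\mapsto(w,x_1)$ is surjective on $U^-(O)$. Indeed, on each graded piece of the weight filtration it induces the invertible map $1-\operatorname{Ad}x_1$. Thus $u^-x_1$ is conjugate to $x_1$. Likewise $x_2u$ is conjugate to $x_2$, and hence to $x_1^{-1}$. The product of a conjugate of $x_1$ and a conjugate of $x_1^{-1}$ is a commutator. ∎

Fix a Borel subgroup and a maximal torus in it, both defined over $k$. Let $\alpha$ be an absolute simple root, with field of definition $k'$ and fundamental weight $\omega_\alpha$. In the corresponding representation over $k'$, choose a highest weight vector $v$. Let $v^*$ be the linear form that is $1$ on $v$ and vanishes on the other weight spaces. Let $f$ be a root vector for $-\alpha$ over $k'$. Define
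$$\Delta(g)=v^*(gv),\qquad\Delta'(g)=v^*(gfv).$$

Let $M$ be the standard Levi subgroup obtained by deleting the Galois orbit of $\alpha$. The open cell $U^-MU$ is the locus where all Galois conjugates of $\Delta$ are invertible. On this cell $\Delta(u^-mu)=\omega_\alpha(m)$, and the conjugates of $\omega_\alpha$ have common kernel $M^{\rm der}$. Lemma 4.2 therefore gives:
$$\text{if }g\in G(O)\text{ and }\Delta(g)=1,\text{ then }g\text{ is a commutator.}\tag{4.2}$$

Fix $g\in G(O)$. Put $\zeta=\bar g$ if $\bar g$ is central, and $\zeta=1$ otherwise. Call $\alpha$ *good* if its distinct Galois conjugates are pairwise orthogonal and $\omega_\alpha(\zeta)=1$.

**Lemma 4.3.** *If $\alpha$ is good, then $\Delta$ takes the value $1$ on a $G(O)$-conjugate of $g$.*

*Proof.* If $g=\zeta$, then $\Delta(g)=1$. Otherwise, let $j\ge0$ be maximal with $g\equiv\zeta\pmod{\varpi^j}$. Then $\Delta(g)-1$ and $\Delta'(g)$ are divisible by $\varpi^j$. We first show that $\Delta'(g)$ has valuation exactly $j$ after a conjugation by $G(k)$.

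If $j\ge1$, write $\zeta^{-1}g\equiv1+\varpi^jZ\pmod{\varpi^{j+1}}$ with $0\ne Z\in\operatorname{Lie}G$. The coefficient of $\varpi^j$ in $\Delta'(g)$ is $v^*(Zfv)$. This is a nonzero linear function of $Z$, and the $G(k)$-conjugates of $Z$ span $\operatorname{Lie}G$. So it is nonzero on some conjugate.

If $j=0$, then $\bar g$ is noncentral. Suppose $\Delta'$ vanishes on its $G(k)$-conjugacy class. By Zariski density, it vanishes on the geometric class $C$. We have
$$\Delta(e^{-tf}\gamma e^{tf})=\Delta(\gamma)+t\Delta'(\gamma),$$
so $\Delta|_C$ is invariant under conjugation by the root group of $-\alpha$. The other negative simple root groups fix $v$ and $v^*$. Hence $\Delta|_C$ is invariant under the negative maximal unipotent subgroup $N^-$. That is,
$$v^*(\gamma uv)=\Delta(\gamma)\,v^*(uv)\qquad(\gamma\in C,\ u\in N^-).$$
The vectors $uv$ span the representation, so every $\gamma\in C$ stabilizes the line through $v^*$. Thus $C$ lies in a proper closed normal subgroup, which must be central. This is a contradiction.

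Now, for $t\in k'[[\varpi]]$, put
$$w(t)=\prod_{\tau\in\operatorname{Gal}(k'/k)}\exp\bigl(\tau(tf)\bigr).$$
The factors commute because $\alpha$ is good, so $w(t)\in G(O)$. This element fixes $v^*$ and sends $v$ to $v+tfv$. Therefore
$$\Delta\bigl(w(t)^{-1}gw(t)\bigr)=\Delta(g)+t\Delta'(g).$$
Take $t=(1-\Delta(g))/\Delta'(g)$, which is integral. ∎

Outside type A a good root always exists: some fundamental weight lies in the root lattice, and conjugate simple roots are never adjacent.

In type $A_{n-1}$, let $r$ be the order of $\zeta$. If $r<n$, the root $\alpha_r$ is good unless it is conjugate and adjacent to $\alpha_{n-r}$. That requires $n=2r\pm1$. Since $r\mid n$, this means $r=1$ and $n=3$.

Two cases remain.

### Type $A_{n-1}$, with $\bar g=\zeta$ central of order $n$

This is the argument of [AGKS, §3], extended to unitary forms. Over an algebraic closure, a pair $x,y\in\mathrm{SL}_n$ with $(x,y)=\zeta$ has the following form. The eigenvalues of $x$ are a coset of $\mu_n$, the element $y$ permutes the eigenlines cyclically, and $x^n=y^n=(-1)^{n-1}$. Such a pair acts irreducibly and is unique up to conjugacy.

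The variety of these pairs is thus a torsor under the adjoint group. It is geometrically integral, so it has a $k$-point $(x,y)$. The differential of the commutator map at $(x,y)$ is surjective, because $x$ and $y$ have no common nonzero fixed vector in $(\operatorname{Lie}G)^*$; see [AGKS, Proposition 3.1]. By Hensel's lemma, $g$ is a commutator.

### The group $\mathrm{SU}_3$, with $\zeta=1$

Let $k_2/k$ be the quadratic extension, and let $O_2=k_2[[\varpi]]$. Let $h$ be the hermitian form on $O_2^3$ whose Gram matrix is antidiagonal with entries $1$. Fix $\delta\in k_2^\times$ of trace zero. Every unit of $O$ is a norm from $O_2$. Hence unimodular hermitian planes are hyperbolic, and every ternary hermitian form over $k_2((\varpi))$ has a nontrivial zero.

**Suppose $(\bar g-1)^2\ne0$.** We claim that $\bar g+\bar g^{-1}$ is not scalar. Otherwise $\bar g$ is killed by a polynomial $(T-\lambda)(T-\lambda^{-1})$. Since $\det\bar g=1$, either $\lambda=1$ or $\bar g$ is a nontrivial scalar. Both are excluded.

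So there is an isotropic vector $e\in k_2^3$ such that $u=(g-1)e$ satisfies
$$h(u,u)=-h\bigl((g+g^{-1})e,e\bigr)\in O^\times.$$
The plane $u^\perp$ is hyperbolic, and $e$ is not proportional to $\bar u$. Hence $u^\perp$ contains an isotropic vector $e'$ with $h(e,e')=1$. Then $h(ge,e')=1$.

Complete these vectors to a basis $(e,e_0,e')$ with the standard Gram matrix. Scale $e_0$ by an element of norm one so that the basis has determinant $1$. In this basis the upper left entry of $g$ is $1$, and (4.2) applies.

**Suppose $(\bar g-1)^2=0$.** Then $Z=\log g\in\mathfrak{su}_3(O)$ converges, and $\bar Z^2=0$. We first find $X,Y\in\mathfrak{su}_3(O)$ such that
$$Z=[X,Y],\quad\text{and every product of }\bar X\text{'s and }\bar Y\text{'s with at least three factors }\bar Y\text{ is zero.}\tag{4.3}$$

Choose a primitive vector $v$ with $h(Zv,v)=0$. The integral operators in $M_v$ form a free $O$-module of rank $4$ that reduces onto $M_{\bar v}$. The linear form $A\mapsto\delta\operatorname{tr}(ZA)$ vanishes on a direct summand of rank $3$. Choose $A$ in this summand with $\bar A$ as in Lemma 2.2(a), and let $X$ be the traceless part of $\delta A$.

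The map $\operatorname{ad}X$ has rank $6$ both generically and modulo $\varpi$. So its image in $\mathfrak{su}_3(O)$ is a direct summand, and its kernel reduces onto $\ker\operatorname{ad}\bar X$. By Lemma 2.2(b), we get $Z=[X,Y]$ with $Y$ integral. Moreover, $\bar Y$ can be any solution of $[\bar X,\bar Y]=\bar Z$.

If $\bar Z=0$, take $\bar Y=0$. Otherwise $\bar Z$ is a multiple of $ww^*$ with $w$ isotropic, and there are two cases.

* Suppose $\bar v$ is anisotropic, so that $\bar X$ has distinct eigenvalues $x_i$. Take $\bar Y$ orthogonal to the centralizer of $\bar X$. In an eigenbasis over an algebraic closure, $\bar Z_{ij}=a_ib_j$ with $a_ib_i=0$. The matrix $\bar Y$ has zero diagonal and off-diagonal entries $a_ib_j/(x_i-x_j)$. If the indices with $a_i\neq0$ are listed first, $\bar Y$ is strictly upper triangular.
* Suppose $\bar v$ is isotropic. Then $h(\bar Z\bar v,\bar v)=0$ forces $w\in k_2\bar v$. Let $\mathfrak n$ be the nilradical of the Borel subalgebra stabilizing this line. It is a three-dimensional Heisenberg algebra, in which $\bar Z$ is central and the regular nilpotent element $\bar X$ is not. So we can take $\bar Y\in\mathfrak n$.

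In both cases $\bar X$ is upper triangular and $\bar Y$ is strictly upper triangular in a common basis. This proves (4.3).

Lemma 2.1, applied to $\Psi$ over $\mathbb Q$, gives Lie series $a,b$ with
$$(e^a,e^b)=e^{[x,y]}\qquad\text{in }\mathbb Q\langle\langle x,y\rangle\rangle.$$
Fix $N\ge1$ and a new variable $s$. Put $R_N=k((s))[\varpi]/(\varpi^N)$, with the $s$-adic topology, and substitute
$$x\mapsto sX,\qquad y\mapsto s^{-1}Y.$$
Consider a monomial with $i$ letters $x$ and $j$ letters $y$. By (4.3), it maps to zero if $j\ge3N$. Otherwise it maps into $s^{i-j}M_3(O_2/\varpi^N)$. So the substitution extends to a continuous ring homomorphism
$$\mathbb Q\langle\langle x,y\rangle\rangle\longrightarrow M_3(k_2\otimes_kR_N).$$

The images of $a$ and $b$ are skew-adjoint and traceless. Hence the images of $e^a$ and $e^b$ lie in $\mathrm{SU}_3(R_N)$. Their commutator is $\exp[X,Y]=g$ modulo $\varpi^N$.

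Thus the $k$-scheme of solutions of $(g_1,g_2)\equiv g\pmod{\varpi^N}$ has a $k((s))$-point. By (4.1) it has a $k$-point. Greenberg's theorem [Gr] states that a scheme of finite type over $k[[\varpi]]$ with points modulo every $\varpi^N$ has a $k[[\varpi]]$-point. So $g$ is a commutator.

This proves Proposition 4.1 and Theorem D. ∎

## 5. Galois images

We use three known results. The invariant $\operatorname{rk}_\ell$ is the total $\ell$-rank of a compact $\ell$-adic group [HL2, §2]. It is additive in extensions. Ranks of algebraic groups are absolute ranks.

* **Independence** [Se]. There is a finite extension $K'/K$ such that the adelic image of $\operatorname{Gal}(\bar K/K')$ is the product of its $\ell$-adic images $\Gamma'_\ell$.
* **Rank equality** ([Hu, Theorem A]; see the proof of [HL2, Theorem 1]). For large $\ell$, we have $\operatorname{rk}_\ell\Gamma_\ell^{\rm sc}=\operatorname{rank}G_\ell^{\rm sc}$.
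* **Rank bound** [HL2, Theorem 7]. Let $H/\mathbb Q_\ell$ be simply connected and semisimple, with $\ell$ large in terms of its rank. Every compact subgroup $P\subset H(\mathbb Q_\ell)$ satisfies $\operatorname{rk}_\ell P\le\operatorname{rank}H$. If equality holds and $H$ has type A, then $P$ is hyperspecial.

The dimensions of the $G_\ell^{\rm sc}$ are bounded in terms of the Betti number $b_i(X)$.

### Proof of Theorem A

Write $G_\ell^{\rm sc}=A_\ell\times B_\ell$, and put $N_\ell=\Gamma_\ell^{\rm sc}\cap A_\ell(\mathbb Q_\ell)$. The quotient $\Gamma_\ell^{\rm sc}/N_\ell$ embeds in $B_\ell(\mathbb Q_\ell)$. For large $\ell$, the rank equality and the rank bound give
$$\operatorname{rk}_\ell N_\ell\ge\operatorname{rank}G_\ell^{\rm sc}-\operatorname{rank}B_\ell=\operatorname{rank}A_\ell.$$
So $N_\ell$ is hyperspecial.

Put $P_\ell=(\Gamma'_\ell)^{\rm sc}$. This is an open subgroup of $\Gamma_\ell^{\rm sc}$ of index at most $[K':K]$. By independence and the definition of $\kappa_\ell$,
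$$\prod_\ell\{(x,y):x,y\in P_\ell\}\subset\mathcal C.\tag{5.1}$$

A hyperspecial subgroup of a simply connected group is generated by its pro-$\ell$ subgroups. It therefore has no proper open subgroup of index less than $\ell$. So for large $\ell$ we have $N_\ell\subset P_\ell$, and $P_\ell=\Gamma_\ell^{\rm sc}$ whenever the latter is hyperspecial.

Define $U_\ell$ as follows.

* If $\ell$ is large and $\Gamma_\ell^{\rm sc}$ is hyperspecial, take $U_\ell=\Gamma_\ell^{\rm sc}$.
* For the other large $\ell$, take $U_\ell=N_\ell\times U'_\ell$. Here $U'_\ell$ is an open subgroup of $B_\ell(\mathbb Q_\ell)$ consisting of commutators of $P_\ell\cap B_\ell(\mathbb Q_\ell)$. It exists by Theorem C.
* For the finitely many remaining $\ell$, use Theorem C to choose an open subgroup $U_\ell$ consisting of commutators of $P_\ell$.

Theorem D applies to $\Gamma_\ell^{\rm sc}$ in the first case and to $N_\ell$ in the second. So every element of every $U_\ell$ is a commutator in $P_\ell$. Now (5.1) gives $\prod_\ell U_\ell\subset\mathcal C$. ∎

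### Proof of Corollary B

Statement (L) holds in the three listed cases by [HL2, Theorem 1], [HL3, Theorem 1.3] and [TZ]. The last reference treats total cohomology. The simply connected group for $H^i$ is a direct factor of the one for total cohomology, and the projection of a hyperspecial subgroup is hyperspecial. So (L) follows for each $i$.

Under (L), the group $U=\prod_\ell U_\ell\subset\mathcal C$ is special adelic and has finite index in $\prod_\ell\Gamma_\ell^{\rm sc}$. This proves (2) for all $k\ge1$.

The set $\mathcal C$ is symmetric and contains $1$. The sets $\mathcal C^jU$ form an increasing sequence of unions of cosets of $U$, so they stabilize at the group generated by $\mathcal C$. Since $\mathcal C^jU\subset\mathcal C^{j+1}$, statement (1) follows.

For the last assertion, let $S$ be a finite set of primes outside which $P_\ell$ is hyperspecial and consists of commutators. A semisimple Lie algebra in characteristic $0$ is generated by two elements [Ku]. For $\ell\in S$, exponentiating small multiples of two generators gives an open pro-$\ell$ subgroup $Q_\ell\subset P_\ell$ with two topological generators. Its closed derived subgroup is open. By [DDMS, proof of Proposition 1.19], that subgroup is exactly the set of products of two commutators of $Q_\ell$.

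For each $\ell\in S$, replace $\Gamma'_\ell$ by the preimage of the image of $Q_\ell$ in $G_\ell^{\rm ss}(\mathbb Q_\ell)$. This amounts to a finite extension of $K'$. Over that extension,
$$\mathcal C^2=\prod_{\ell\in S}\overline{(Q_\ell,Q_\ell)}\times\prod_{\ell\notin S}P_\ell,$$
which is a special adelic subgroup. ∎

**Corollary E.** *Let $X$ be a hyper-Kähler variety over a number field, and let $H$ be the Mumford–Tate group of $H^i$. Then $\kappa(\Gamma,\Gamma)$ is a neighbourhood of $1$ in $H^{\rm sc}(\mathbb A_f)$. The same holds for any $X$ satisfying (L) and the Mumford–Tate conjecture.*

*Proof.* The Mumford–Tate conjecture holds for hyper-Kähler varieties in every degree [IZ]. Under that conjecture, $\prod_\ell U_\ell\subset\mathcal C\subset H^{\rm sc}(\mathbb A_f)$. Hence $U_\ell\subset H^{\rm sc}(\mathbb Z_\ell)$ for almost all $\ell$. Almost all $U_\ell$ are maximal compact, so equality holds for almost all $\ell$. Thus $\prod_\ell U_\ell$ is open. ∎

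## References

[AGKS] N. Avni, T. Gelander, M. Kassabov, A. Shalev, *Word values in $p$-adic and adelic groups*, Bull. London Math. Soc. 45 (2013).

[AK] J. Ax, S. Kochen, *Diophantine problems over local fields I–III*, Amer. J. Math. 87 (1965) and Ann. of Math. 83 (1966).

[AR] S. A. Amitsur, L. H. Rowen, *Elements of reduced trace 0*, Israel J. Math. 87 (1994).

[BGP] G. Böckle, W. Gajda, S. Petersen, *A variational open image theorem in positive characteristic*, arXiv:1701.04747.

[Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Chapters II–III.

[Br] G. Brown, *On commutators in a simple Lie algebra*, Proc. Amer. Math. Soc. 14 (1963).

[DDMS] J. Dixon, M. du Sautoy, A. Mann, D. Segal, *Analytic pro-$p$ groups*, 2nd ed., Cambridge, 1999.

[De] P. Deligne, *Applications de la formule des traces aux sommes trigonométriques*, in SGA 4½, Lecture Notes in Math. 569.

[DM] A. D'Andrea, A. Maffei, *Small commutators in compact semisimple Lie groups and Lie algebras*, arXiv:1405.5102.

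[EG] E. Ellers, N. Gordeev, *On the conjectures of J. Thompson and O. Ore*, Trans. Amer. Math. Soc. 350 (1998).

[Gr] M. Greenberg, *Rational points in Henselian discrete valuation rings*, Publ. Math. IHÉS 31 (1966).

[HL1] C. Y. Hui, M. Larsen, *Adelic openness without the Mumford–Tate conjecture*, arXiv:1312.3812.

[HL2] C. Y. Hui, M. Larsen, *Type A images of Galois representations and maximality*, Math. Z. 284 (2016). Numbering follows arXiv:1305.1989.

[HL3] C. Y. Hui, M. Larsen, *Maximality of Galois actions for abelian and hyper-Kähler varieties*, Duke Math. J. 169 (2020).

[Hu] C. Y. Hui, *$\ell$-independence for compatible systems of (mod $\ell$) representations*, Compositio Math. 151 (2015).

[IZ] K. Ito, H. Zou, *Semisimplicity, purity and Mumford–Tate conjecture for hyper-Kähler varieties*, arXiv:2610.07890.

[Ja] H.-Y. Jang, *A reduced-trace-zero element that is not a commutator in a central division algebra*, arXiv:2607.20315.

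[Ku] M. Kuranishi, *On everywhere dense imbedding of free groups in Lie groups*, Nagoya Math. J. 2 (1951).

[La] M. Larsen, *Maximality of Galois actions for compatible systems*, Duke Math. J. 80 (1995).

[Ma] G. Massuyeau, *Infinitesimal Morita homomorphisms and the tree-level of the LMO invariant*, Bull. Soc. Math. France 140 (2012).

[RS] A. Roy, A. Singh, *Surjectivity of Engel words on $\mathrm{SL}_2(\mathcal O)$ and $\mathrm{PSL}_2(\mathcal O_2)$*, arXiv:2606.18880.

[Se] J.-P. Serre, *Un critère d'indépendance pour une famille de représentations $\ell$-adiques*, Comment. Math. Helv. 88 (2013).

[Sh] A. Shalev, *Commutators, words, conjugacy classes and character methods*, Turkish J. Math. 31 (2007).

[St] A. Stasinski, *Commutators of trace zero matrices over principal ideal rings*, arXiv:1607.07205.

[Ti] J. Tits, *Classification of algebraic semisimple groups*, Proc. Sympos. Pure Math. 9 (1966).

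[TZ] Z. Tang, H. Zou, *Monodromy rank and the semisimple Mumford–Tate conjecture for hyper-Kähler varieties*, arXiv:2602.19835.

[Wi] J.-P. Wintenberger, *Démonstration d'une conjecture de Lang dans des cas particuliers*, J. reine angew. Math. 553 (2002).
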